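\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Spec}{\operatorname{Spec}_{\mathrm R}}

\title{A short proof of the join formula for the Reidemeister spectrum
of 2-step nilpotent groups associated to graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
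\maketitle

\begin{abstract}
Dekimpe and Lathouwers expressed the Reidemeister spectrum of the 2-step
nilpotent group of a simplicial join of graphs in terms of the spectra of the
factors. We give a short, self-contained proof of this theorem. It rests on a
dimension count, which shows that for an automorphism of the group, every
non-zero term in its determinant on the abelianisation defines an automorphism
of the graph. The same count yields their results on vertex degrees and on
connected components.
\end{abstract}

\section{Introduction}

This paper is about twisted conjugacy in the 2-step nilpotent group $G_\Gamma$
of a finite graph $\Gamma$. The subject comes from fixed point theory. A self map
of a nilmanifold induces an endomorphism of the fundamental group. The Nielsen
number of the map equals the number of twisted conjugacy classes of this
endomorphism if there are finitely many, and is zero otherwise (see \cite{HK}).
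The Reidemeister spectrum, which records these class numbers for all
automorphisms, therefore tells us which Nielsen numbers occur for self homotopy
equivalences.

Dekimpe and Lathouwers \cite{DL} studied the spectrum of $G_\Gamma$ by three
methods, based on vertex degrees, simplicial joins and connected components.
Their main reduction theorem \cite[Theorems 5.11 and 5.12]{DL} computes the
spectrum of a join from the spectra of its indecomposable factors. To prove it,
they estimate Hirsch numbers of centralisers, construct characteristic subgroups,
split off the abelian factor, and follow paths in the complement graph to show
that the other factors are permuted. They then need the theorem that $G_\Gamma$
determines $\Gamma$, which goes back to \cite{KMNR,Droms}.

Two other routes are known. Senden \cite{Sen2} proved a product formula for
finitely generated torsion-free nilpotent groups with indecomposable rational
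Malcev completions, using a Fitting lemma. Der\'e and Vandermeersch \cite{DV}
extended it to virtually solvable minimax groups, using algebraic hulls and a
Krull--Schmidt theorem. These results are more general, but to deduce the join
formula from them one must verify indecomposability and again invoke the
isomorphism theorem. Alternatively, one can start from the automorphism group of
the Lie algebra of $\Gamma$. It was determined by Dani and Mainkar \cite{DaM} and
Der\'e and Mainkar \cite{DeM} with the theory of linear algebraic groups,
including the conjugacy of maximal tori.

We replace all of this structure theory by one count. Take the matrix of an
automorphism on the abelianisation, and a non-zero term of its determinant. This
term is a permutation $\pi$ of the vertices. An inclusion of two vector spaces
gives $\deg v\leq\deg\pi(v)$ for each vertex $v$. Both sides have the same sum
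over $v$, so all the inclusions are equalities. From these equalities we read off
that $\pi$ is a graph automorphism and which entries of the matrix must vanish.
Apart from linear algebra, the only fact we take for granted is the usual basis
of the commutator subgroup of a free 2-step nilpotent group.

It is the proof that is offered as new, and several of its ingredients have a
history. The description of automorphisms that we reach is essentially that of
\cite{DaM,DeM}. The degree inequality is a linear version of
\cite[Lemma 4.2]{DL}. Domination of vertices, ranks of centralisers, and the
matching of a vertex with one that occurs in its image are familiar from the
work of Servatius \cite{Ser} and Laurence \cite{Lau} on right-angled Artin
groups. The expansion of the determinant was used to recover a graph by He and
Qiao \cite{HQ}, through a cancellation argument; see also \cite{FKKL}.

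Section \ref{sec:prelim} contains two standard lemmas on Reidemeister numbers,
and Section \ref{sec:groups} introduces the groups. The count is carried out in
Section \ref{sec:method}, and the join formula (Theorem \ref{thm:join}) follows
in Section \ref{sec:join}. The last section, which is not needed for that
formula, recovers the other two methods of \cite{DL}.

\section{Preliminaries on twisted conjugacy}\label{sec:prelim}

Let $\varphi$ be an automorphism of a group $G$. The \emph{Reidemeister classes}
of $\varphi$ are the orbits of the action $h\cdot g=hg\varphi(h)^{-1}$ of $G$ on
itself, and the \emph{Reidemeister number} $R(\varphi)\in\N_{>0}\cup\{\infty\}$
counts them. The \emph{Reidemeister spectrum} is
$\Spec(G)=\{R(\varphi)\mid\varphi\in\Aut(G)\}$, and $G$ has the
\emph{$R_\infty$--property} if $\Spec(G)=\{\infty\}$. For
$S,T\subseteq\N_{>0}\cup\{\infty\}$ we write $S\cdot T$ for the set of products
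$st$ with $s\in S$ and $t\in T$, and $S^{(m)}$ for the product of $m$ copies of
$S$. A product with a factor $\infty$ equals $\infty$.

If $G$ is abelian, then $R(\varphi)$ is the index of $(1-\varphi)G$ in $G$. For
$G\cong\Z^n$ this index is finite exactly when $1-\varphi$ is injective. The next
two lemmas are known (compare \cite[Lemma 2.7]{Rom} and
\cite[Proposition 2.9]{Sen1}), and we include their proofs.

\begin{lemma}\label{lem:product}
Let $C$ be a central subgroup of $G$ with $G/C\cong\Z^n$, and let
$\varphi\in\Aut(G)$ satisfy $\varphi(C)=C$. Then
$R(\varphi)=R(\varphi|_C)\,R(\bar\varphi)$, where $\bar\varphi$ is the induced
automorphism of $G/C$.
\end{lemma}

\begin{proof}
The classes of $\varphi$ map onto those of $\bar\varphi$, so we may assume that
$R(\bar\varphi)<\infty$. Then $\bar\varphi$ fixes only the identity. Fix
$g\in G$. Every class lying over the class of $gC$ meets $gC$. If
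$gc'=hgc\varphi(h)^{-1}$ with $c,c'\in C$, then $\bar\varphi$ fixes $hC$. So
$h\in C$, and for $h\in C$ the equation is equivalent to
$c'=hc\varphi(h)^{-1}$. Hence exactly $R(\varphi|_C)$ classes lie over each
class of $\bar\varphi$.
\end{proof}

\begin{lemma}\label{lem:cycles}
Let $\alpha$ be an automorphism of an abelian group
$X=X_1\oplus\dots\oplus X_k$ with $\alpha X_i=X_{\sigma(i)}$ for some
$\sigma\in S_k$. Let $I$ contain one index from each cycle of $\sigma$, fixed
points included, and let $\ell_i$ be the length of the cycle through $i$. Then
\[R(\alpha)=\prod_{i\in I}R(\alpha^{\ell_i}|_{X_i}).\]
\end{lemma}

\begin{proof}
The cokernel of $1-\alpha$ is a direct sum over the cycles, so we may assume that
$X=\bigoplus_{t=0}^{k-1}\alpha^tX_1$. Define a surjective morphism $p:X\to X_1$
by $p(\alpha^tx)=x$ for $x\in X_1$ and $0\leq t<k$. Since $p(y)\equiv y$ modulo
$(1-\alpha)X$, the kernel of $p$ lies in $(1-\alpha)X$. Moreover, $p$ sends
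$(1-\alpha)\alpha^tx$ to $0$ if $t<k-1$ and to $(1-\alpha^k)x$ if $t=k-1$. Thus
$X/(1-\alpha)X\cong X_1/(1-\alpha^k)X_1$.
\end{proof}

\section{The 2-step nilpotent group of a graph}\label{sec:groups}

Throughout, $\Gamma(V,E)$ is a finite undirected simple graph. We write $N(v)$
for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. For $S\subseteq V$,
the induced subgraph is $\Gamma(S)$, and $\Z^S$ and $\Q^S$ are the spans of $S$
in $\Z^V$ and $\Q^V$. The \emph{support} of $x=\sum_a x_aa\in\Q^V$ is
$\supp x=\{a\in V\mid x_a\neq0\}$.

\begin{definition}
The group $G_\Gamma$ is obtained from the free 2-step nilpotent group on $V$ by
imposing the relations $[u,v]=1$ for $uv\in E$.
\end{definition}

Order the vertices. The commutator subgroup of the free 2-step nilpotent group is
central and free abelian on the elements $[a,b]$ with $a<b$, and the relations
delete some of these basis elements. So $G_\Gamma/\gamma_2(G_\Gamma)=\Z^V$, and
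the commutator subgroup $\gamma_2(G_\Gamma)$ is free abelian on the remaining
ones. Writing both groups additively, the commutator induces the bilinear map
\begin{equation}\label{eq:bracket}
[x,y]=\sum_{a<b,\ ab\notin E}(x_ay_b-x_by_a)\,[a,b],
\end{equation}
which we extend to $x,y\in\Q^V$. In particular, for a vertex $w$ we have
\begin{equation}\label{eq:vertex}
[w,y]=0\quad\Longleftrightarrow\quad\supp y\subseteq N[w].
\end{equation}
Any $\varphi\in\Aut(G_\Gamma)$ induces automorphisms $\varphi_1$ of $\Z^V$ and
$\varphi_2$ of $\gamma_2(G_\Gamma)$, which we also extend over $\Q$. They satisfy
\begin{equation}\label{eq:compatible}
[\varphi_1x,\varphi_1y]=\varphi_2[x,y],
\end{equation}
and Lemma \ref{lem:product} gives
\begin{equation}\label{eq:R}
R(\varphi)=R(\varphi_1)R(\varphi_2).
\end{equation}

\section{The method: a non-zero term of the determinant}\label{sec:method}

\begin{definition}
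We write $a\preceq b$, and say that $b$ \emph{dominates} $a$, if
$N(a)\subseteq N[b]$. A set $S\subseteq V$ is \emph{closed} if $a\in S$ and
$a\preceq b$ imply $b\in S$.
\end{definition}

Fix $\varphi\in\Aut(G_\Gamma)$. Some term in the expansion of $\det\varphi_1$ is
non-zero, so there is a permutation $\pi$ of $V$ with
\[\pi(v)\in\supp(\varphi_1v)\qquad\text{for all }v\in V.\]
From now on, $\pi$ denotes any such permutation.

\begin{proposition}\label{prop:key}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] If $b\in\supp(\varphi_1v)$, then $\pi(v)\preceq b$.
\item[(ii)] The permutation $\pi$ is an automorphism of $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $v\in V$, put $x=\varphi_1v$ and $a=\pi(v)$, and consider
\[L_v=\{y\in\varphi_1(\Q^{N[v]})\mid y_a=0\}.\]
The space $\varphi_1(\Q^{N[v]})$ has dimension $\deg v+1$ and contains $x$, with
$x_a\neq0$. Hence $\dim L_v=\deg v$. Every $y\in L_v$ satisfies $[x,y]=0$, by
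\eqref{eq:vertex} and \eqref{eq:compatible}. For $c\notin N[a]$, equation
\eqref{eq:bracket} then gives $x_ay_c=x_cy_a=0$, so $y_c=0$. Thus
\[L_v\subseteq\Q^{N(\pi(v))}\qquad\text{for all }v\in V.\]
Summed over $v$, the dimensions on either side give $2|E|$. So all these
inclusions are equalities. Each $w\in N(\pi(v))$ therefore lies in $L_v$ and
satisfies $[w,\varphi_1v]=0$. By \eqref{eq:vertex}, this means that $w\in N[b]$
for every $b\in\supp(\varphi_1v)$.

(ii) Suppose that $p=\pi(u)$ and $q=\pi(v)$ are adjacent. Take
$b\in\supp(\varphi_1u)$ and $c\in\supp(\varphi_1v)$. By (i),
\[q\in N(p)\subseteq N[b]\qquad\text{and}\qquad p\in N(q)\subseteq N[c].\]
If $b\neq q$, then $b\in N(q)\subseteq N[c]$. If $c\neq p$, then
$c\in N(p)\subseteq N[b]$. Otherwise $bc$ is the edge $qp$. In every case
$[b,c]=0$, so $[\varphi_1u,\varphi_1v]=0$. By \eqref{eq:compatible} we get
$[u,v]=0$, that is, $uv\in E$. Hence $\pi^{-1}$ maps the finite set $E$
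injectively into itself, and thus onto itself.
\end{proof}

\begin{corollary}\label{cor:closed}
If $S\subseteq V$ is closed, then $\varphi_1(\Z^S)=\Z^{\pi(S)}$.
\end{corollary}

\begin{proof}
By (ii) the set $\pi(S)$ is closed, so (i) gives
$\varphi_1(\Z^S)\subseteq\Z^{\pi(S)}$. Both groups are direct summands of $\Z^V$
of rank $|S|$, so they coincide.
\end{proof}

\begin{remark}
If $G_\Gamma\cong G_{\Gamma'}$, then the ranks of the abelianisations and of the
commutator subgroups show that the two graphs have equally many vertices and
edges. The proof of Proposition \ref{prop:key} then applies without change to an
isomorphism $G_\Gamma\to G_{\Gamma'}$, and shows that $\pi:\Gamma\to\Gamma'$ is
an isomorphism. This reproves that $G_\Gamma$ determines $\Gamma$ (compare
\cite{KMNR,Droms,Mai,HQ}). We will not need this fact.
\end{remark}

\section{The simplicial join}\label{sec:join}

The \emph{simplicial join} of a family of graphs is their disjoint union,
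together with all edges between vertices of different graphs. The finest
decomposition of $\Gamma$ as a join is given by the connected components of the
complement graph. Let $U$ be the union of the components with one vertex, so that
$U$ is the set of vertices of degree $|V|-1$ in $\Gamma$. Let $V_1,\dots,V_k$ be
the vertex sets of the other components. We call the graphs
$\Gamma_i=\Gamma(V_i)$ the \emph{factors} of $\Gamma$. Writing
$G_i=G_{\Gamma_i}$, the presentation of $G_\Gamma$ shows that
\[G_\Gamma=\Z^U\times G_1\times\dots\times G_k.\]

\begin{lemma}\label{lem:factors}
For every $\varphi\in\Aut(G_\Gamma)$ we have $\varphi_1(\Z^U)=\Z^U$, and there is
a unique $\sigma\in S_k$ with
$\varphi_1(\Z^{U\cup V_i})=\Z^{U\cup V_{\sigma(i)}}$ for all $i$. Moreover,
$\Gamma_i\cong\Gamma_{\sigma(i)}$.
\end{lemma}

\begin{proof}
For any $b\in V_j$ there is a vertex $w\in V_j\setminus N[b]$. As $w$ is adjacent
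to every vertex outside $V_j$, no such vertex is dominated by $b$. Hence $U$ and
all the sets $U\cup V_i$ are closed. The graph automorphism $\pi$ preserves $U$
and maps each $\Gamma_i$ isomorphically onto some $\Gamma_{\sigma(i)}$. Now apply
Corollary \ref{cor:closed}. Uniqueness holds because the groups
$\Z^{U\cup V_i}$ are distinct.
\end{proof}

\begin{theorem}[Dekimpe--Lathouwers]\label{thm:join}
Let $\Gamma$ be a finite undirected simple graph. Let $\Delta_1,\dots,\Delta_s$
represent the isomorphism types of its factors, where $\Delta_j$ occurs $m_j$
times. Then
\[\Spec(G_\Gamma)=\Spec(\Z^{|U|})\cdot\prod_{j=1}^s
\left(\,\bigcup_{t=1}^{m_j}\Spec(G_{\Delta_j})^{(t)}\right).\]
Here $\Spec(\Z^0)=\{1\}$, and an empty product also equals $\{1\}$.
\end{theorem}

\begin{proof}
Fix $\varphi\in\Aut(G_\Gamma)$. Take $\sigma$ as in Lemma \ref{lem:factors}, and
$I$ and $\ell_i$ as in Lemma \ref{lem:cycles}. With $X_i=\Z^{V_i}$ and
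$Y_i=\gamma_2(G_i)$, we have
\[\Z^V/\Z^U=X_1\oplus\dots\oplus X_k\qquad\text{and}\qquad
\gamma_2(G_\Gamma)=Y_1\oplus\dots\oplus Y_k.\]
Let $\varphi_0$ and $\alpha$ be the automorphisms that $\varphi_1$ induces on
$\Z^U$ and on $\Z^V/\Z^U$. By Lemma \ref{lem:factors},
$\alpha X_i=X_{\sigma(i)}$. Also $\varphi_2Y_i=Y_{\sigma(i)}$, because $Y_i$ is
spanned by the elements $[x,y]$ with $x,y\in\Z^{U\cup V_i}$.

For $i\in I$, let $\psi_i:G_i\to G_i$ be the restriction of $\varphi^{\ell_i}$ to
$G_i$, followed by the projection onto $G_i$. It induces
$\alpha^{\ell_i}|_{X_i}$ on $G_i/Y_i=X_i$ and $\varphi_2^{\ell_i}|_{Y_i}$ on
$Y_i$. Both maps are bijective, so $\psi_i\in\Aut(G_i)$. Lemma
\ref{lem:product} gives $R(\varphi_1)=R(\varphi_0)R(\alpha)$. Using \eqref{eq:R}
for $\varphi$, then Lemma \ref{lem:cycles} for $\alpha$ and $\varphi_2$, and
finally \eqref{eq:R} for each $\psi_i$, we obtain
\begin{equation}\label{eq:main}
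R(\varphi)=R(\varphi_0)\prod_{i\in I}
R(\alpha^{\ell_i}|_{X_i})\,R(\varphi_2^{\ell_i}|_{Y_i})
=R(\varphi_0)\prod_{i\in I}R(\psi_i).
\end{equation}
The permutation $\sigma$ preserves the type of each factor, and it has between
$1$ and $m_j$ cycles on the factors of type $\Delta_j$. This proves the inclusion
from left to right.

Conversely, choose any $\varphi_0\in\Aut(\Z^U)$. For each type $\Delta=\Delta_j$,
with $m=m_j$, choose $1\leq t\leq m$ and
$\theta_1,\dots,\theta_t\in\Aut(G_\Delta)$. Let $\varphi$ act on $\Z^U$ as
$\varphi_0$, and on each $G_\Delta^m$ by
\[(g_1,\dots,g_m)\mapsto\bigl(\theta_1(g_1),\dots,\theta_{t-1}(g_{t-1}),
\theta_t(g_m),g_t,\dots,g_{m-1}\bigr).\]
On these $m$ factors the cycles of $\sigma$ are $(1),\dots,(t-1)$ and
$(t\ \dots\ m)$. With $1,\dots,t$ as their representatives, we get
$\psi_i=\theta_i$. By \eqref{eq:main}, every element of the right-hand side
occurs as some $R(\varphi)$.
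\end{proof}

The case $U=\emptyset$, $s=1$ of Theorem \ref{thm:join} is
\cite[Theorem 5.11]{DL}. It identifies the $j$-th union with
$\Spec(G_{\Delta_j}^{m_j})$, so the general case is \cite[Theorem 5.12]{DL}.
Comparing the formulas for $\Gamma$ and $\Gamma(V\setminus U)$ gives
\cite[Theorem 5.6]{DL}. Since the automorphism $-1$ of $\Z^U$ has the finite
Reidemeister number $2^{|U|}$, we also recover \cite[Corollary 5.13]{DL}.

\begin{corollary}
The group $G_\Gamma$ has the $R_\infty$--property if and only if one of the
groups $G_1,\dots,G_k$ has it.
\end{corollary}

\begin{example}
Let $\Delta$ consist of two non-adjacent vertices. Every matrix in
$\mathrm{GL}_2(\Z)$ occurs as $\varphi_1$ for an automorphism of $G_\Delta$, and
$\varphi_2$ is multiplication by $\det\varphi_1$. By \eqref{eq:R}, $R(\varphi)$
is finite exactly when $\det\varphi_1=-1$ and
$\operatorname{tr}\varphi_1\neq0$, and then it equals
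$2|\operatorname{tr}\varphi_1|$. So
$\Spec(G_\Delta)=2\N_{>0}\cup\{\infty\}$. This set is closed under
multiplication, so Theorem \ref{thm:join} gives the same spectrum for every
complete multipartite graph with parts of size two, such as the square and the
octahedron.
\end{example}

\section{Vertex degrees and connected components}

For $S\subseteq V$, let $H(S)$ be the preimage of $\Z^S$ in $G_\Gamma$. Corollary
\ref{cor:closed} says that $\varphi(H(S))=H(\pi(S))$ when $S$ is closed. For
$U=\emptyset$, Lemma \ref{lem:factors} is therefore \cite[Corollary 5.10]{DL}.
Two further choices of closed sets give \cite[Theorem 4.3 and Corollary 6.2]{DL}.

\begin{theorem}\label{thm:other}
Let $\varphi\in\Aut(G_\Gamma)$.
\begin{enumerate}
\item[(i)] For every $d$, the subgroup $H(\{v\in V\mid\deg v\geq d\})$ is mapped
onto itself by $\varphi$.
\item[(ii)] Let $W_1,\dots,W_q$ be the vertex sets of the connected components of
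$\Gamma$ with at least two vertices. There is a unique $\tau\in S_q$ with
$\varphi(H(W_i))=H(W_{\tau(i)})$ for all $i$, and
$\Gamma(W_i)\cong\Gamma(W_{\tau(i)})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a\preceq b$ with $a\neq b$. The transposition of $a$ and $b$ maps $N(a)$
into $N(b)$, so $\deg a\leq\deg b$. If $a\in W_i$, then $a$ has a neighbour, which
lies in $N[b]$, so $b\in W_i$. Hence all the sets in the statement are closed.
The graph automorphism $\pi$ preserves those in (i) and permutes the components
in (ii), so Corollary \ref{cor:closed} applies. The permutation $\tau$ is unique
because the subgroups $H(W_i)$ are distinct.
\end{proof}

We finish with the criterion of \cite[Theorem 4.4]{DL}, following the argument
given there.

\begin{corollary}
If the maximal degree of $\Gamma$ is $|V|-2$ and only one vertex has this degree,
then $G_\Gamma$ has the $R_\infty$--property.
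\end{corollary}

\begin{proof}
Let $v$ be this vertex, let $w$ be the only vertex outside $N[v]$, and take
$\varphi\in\Aut(G_\Gamma)$. By Theorem \ref{thm:other}(i),
$\varphi_1v=\varepsilon v$ with $\varepsilon=\pm1$. By \eqref{eq:vertex} and
\eqref{eq:compatible}, $\varphi_1$ preserves $\Z^{N[v]}$, so it acts on
$\Z^V/\Z^{N[v]}\cong\Z$ by a sign $\delta$. Then
$\varphi_2[v,w]=\varepsilon\delta[v,w]$. One of $\varepsilon$, $\delta$ and
$\varepsilon\delta$ equals $1$, so $\varphi_1$ or $\varphi_2$ has eigenvalue $1$.
By \eqref{eq:R}, $R(\varphi)=\infty$.
\end{proof}

\end{document}
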